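\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\bE}{\overline E}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Rigidity of CYT and SKT Metrics\\
on Compact Semi-Simple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hermitian metric is SKT when the torsion $3$-form of its Bismut connection is closed, and CYT when the Ricci form of that connection vanishes. Let $G$ be a compact semi-simple Lie group with a Samelson complex structure attached to a maximal torus $T$. Fino and Grantcharov proved that a left-invariant, right $T$-invariant Hermitian metric on $G$ with both properties is bi-invariant, hence Bismut flat. We give a short proof which uses only averaging and the root decomposition. The torsion is written as a Cartan $3$-form plus an exact form and is evaluated on two kinds of triples of vectors. The CYT condition then says that a sum of squares vanishes.
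\end{abstract}

\section{Introduction}

Let $(M,I,g)$ be a Hermitian manifold of complex dimension $n$, with fundamental form $F=g(I\cdot,\cdot)$. Exactly one connection $\nabla$ preserves $g$ and $I$ and has a $3$-form as its torsion \cite{Bismut}. This is the Bismut connection, given in terms of the Levi-Civita connection by
\begin{equation}\label{bismut}
g(\nabla_XY,Z)=g\big(\nabla^{\rm LC}_XY,Z\big)-\tfrac12c(X,Y,Z),
\qquad c=-\dd F(I\cdot,I\cdot,I\cdot).
\end{equation}
The metric is \emph{strong K\"ahler with torsion} (SKT, or pluriclosed) if $\dd c=0$. It is \emph{Calabi--Yau with torsion} (CYT) if the curvature of $\nabla$ has zero complex trace, that is, if the restricted holonomy lies in ${\rm SU}(n)$.

Both conditions hold for a bi-invariant metric on a compact Lie group with a compatible complex structure of Samelson type \cite{Samelson}, and there $\nabla$ is flat. Fino and Grantcharov \cite[Corollary~5.1]{FG} proved a converse: \emph{if $G$ is compact and semi-simple and $I$ is a Samelson complex structure with maximal torus $T$, then every left-invariant and right $T$-invariant Hermitian metric which is CYT and SKT is bi-invariant, and so Bismut flat.}

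Most of the work lies in solving the SKT equation. In \cite{FG} this is done with a formula for $\dd\dd^{\rm c}F$ on the torus bundle $G\to G/T$, Chevalley's description of the relations in $H^*(G/T)$, and the Aeppli cohomology of $G/T$. The CYT equation is then added, and the resulting non-linear system is solved by inverting a Gram matrix. Lauret and Montedoro \cite{LM} gave an algebraic proof. They compute all components of the $4$-form $\dd\dd^{\rm c}F$, solve the equations with the help of a case analysis on pairs of simple roots, and conclude by a convexity argument. Their description of the SKT metrics has been extended to other groups and homogeneous spaces in \cite{Kwong,Lauret}. A third proof, due to Barbaro \cite{Barbaro} and generalized in \cite{BP}, needs no $T$-invariance. It combines a computation of the Aeppli cohomology of $G$ with the convergence theorem for the pluriclosed flow from \cite{GJS}.

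In this note we solve the SKT equation without expanding it. By a classical fact \cite{CE,Koszul}, whose short proof we include, a closed left-invariant $3$-form is $Q([\cdot,\cdot],\cdot)-\dd b$, with $Q$ an invariant symmetric form and $b$ a $2$-form. This description of the torsion class is familiar from the Riemannian version of the problem (see, e.g., \cite{CYCN,FLS}). Our observation is that in the Hermitian case the unknown $b$ drops out at once. On triples with one vector tangent to $T$, the metric contributes a symmetric term and $b$ a skew-symmetric one. On triples of root vectors, the metric contributes a real term and $b$ an imaginary one. These two remarks replace the cohomology of $G/T$ in \cite{FG}, and the $4$-form and the case analysis in \cite{LM}. They treat all semi-simple groups together. The theorem (Theorem~\ref{main}) then follows by taking the trace of a single endomorphism $\nabla_W$. The positivity used in that last step is the same one that underlies the Gram matrix of \cite{FG} and the convexity in \cite{LM}.

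The proof of Theorem~\ref{main} is self-contained apart from textbook facts on roots, and it recovers the separate characterizations of SKT and CYT metrics in \cite{FG}. As a supplement, we combine it with one general result of \cite{GJS} to obtain Barbaro's extension to all left-invariant metrics on $G$.

\section{Preliminaries on roots and invariant forms}

Throughout, $G$ is a compact connected semi-simple Lie group of dimension $2n$ and $T$ is a maximal torus, with Lie algebras $\fg$ and $\ft$. Left-invariant tensors are identified with tensors on $\fg$ and extended complex multilinearly to $\fg^{\rm c}$. Right $T$-invariance then means $\Ad(T)$-invariance.

We use the following standard facts \cite[Chapters~II and~IV]{Knapp}. We have $[\fg,\fg]=\fg$, and every element of $\fg$ is conjugate to an element of $\ft$. The roots are imaginary on $\ft$, the root spaces $\fg_\alpha$ are lines, $\overline{\fg_\alpha}=\fg_{-\alpha}$, and $[\fg_\alpha,\fg_\beta]=\fg_{\alpha+\beta}$ whenever $\alpha+\beta$ is a root. In a system $P$ of positive roots, the simple roots form a basis of $\ii\ft^*$, and every other element of $P$ is a sum of two elements of $P$. For $\alpha\in P$ choose $0\neq E_\alpha\in\fg_\alpha$, so that
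\[
[X,E_\alpha]=\alpha(X)E_\alpha,\qquad [\bE_\alpha,X]=\alpha(X)\bE_\alpha,\qquad X\in\ft^{\rm c}.
\]
The vectors $H_\alpha=[E_\alpha,\bE_\alpha]$ span $\ft^{\rm c}$.

An $\Ad(T)$-invariant bilinear form pairs two weight spaces trivially unless their weights add up to zero. If it is symmetric or skew-symmetric, it is therefore determined by its restriction to $\ft$ and its values on the pairs $(E_\alpha,\bE_\alpha)$.

We fix a \emph{Samelson complex structure} $I$. It is given by a choice of $P$ and of an arbitrary complex structure on $\ft$, and its $\ii$-eigenspace is
\[
\fg^{1,0}=\ft^{1,0}\oplus\bigoplus_{\alpha\in P}\fg_\alpha .
\]
For a left-invariant Hermitian metric $g$ we put $\lambda_\alpha=g(E_\alpha,\bE_\alpha)>0$. Every left-invariant $2$-form $b$ satisfies $\dd b(X,Y,Z)=-\sum_{\rm cyc}b([X,Y],Z)$, and so
\begin{equation}\label{torsion}
c(X,Y,Z)=g([IX,IY],Z)+g([IY,IZ],X)+g([IZ,IX],Y).
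\end{equation}
In particular, as in \cite[Section~2]{LM}, for $X\in\ft$ we have
\begin{equation}\label{torsionT}
c(X,E_\alpha,\bE_\alpha)=\ii\alpha(IX)\lambda_\alpha+g(H_\alpha,X)-\ii\alpha(IX)\lambda_\alpha=g(H_\alpha,X).
\end{equation}

\begin{Remark}\label{flat}
The flat connection for which the left-invariant vector fields are parallel preserves $g$ and $I$, and has torsion $-[X,Y]$. If $g$ is bi-invariant, then $g([\cdot,\cdot],\cdot)$ is a closed $3$-form. In that case this flat connection is $\nabla$, and $g$ is SKT and CYT.
\end{Remark}

\begin{Lemma}[\cite{CE,Koszul}]\label{cartan}
For every closed real $3$-form $c$ on $\fg$ there are a real $\Ad(G)$-invariant symmetric bilinear form $Q$ and a real $2$-form $b$ such that
\begin{equation}\label{split}
c(X,Y,Z)=Q([X,Y],Z)+b([X,Y],Z)+b([Y,Z],X)+b([Z,X],Y).
\end{equation}
\end{Lemma}

\begin{proof}
Any invariant bilinear form $Q$ is symmetric, because $[\fg,\fg]=\fg$ and
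\[
Q(X,[Y,Z])=Q([X,Y],Z)=Q(Y,[Z,X])=Q([Y,Z],X).
\]
Since $\mathcal L_X=\dd\iota_X+\iota_X\dd$, the connected group $G$ acts trivially on the cohomology of $\Lambda\fg^*$. Hence a closed form differs from its $\Ad(G)$-average by an exact form. The average of a $2$-form is both symmetric and skew-symmetric, so closed $2$-forms are exact.

Now write $c=c_0-\dd b$ with $c_0$ invariant. Each $\iota_Xc_0$ is closed, hence exact, so $c_0(X,Y,Z)=Q(X,[Y,Z])$ for a unique linear form $Q(X,\cdot)$. By uniqueness, $Q$ is bilinear and invariant.
\end{proof}

\section{Left-invariant SKT metrics}

The first assertion below is \cite[Theorem~3.2]{FG}. For $T$-invariant metrics, the second appears in \cite[Corollary~5.1]{FG} and \cite[Theorem~1.1]{LM}.

\begin{Proposition}\label{skt}
Let $g$ be a left-invariant SKT metric on $(G,I)$. Then there is a bi-invariant Hermitian metric $Q$ which agrees with $g$ on $\ft$. If the root vectors are scaled so that $Q(E_\alpha,\bE_\alpha)=1$, then there is $W\in\ft$ with
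\begin{equation}\label{W}
\alpha(W)=\ii(\lambda_\alpha-1)\qquad\text{for all }\alpha\in P.
\end{equation}
\end{Proposition}

\begin{proof}
Write $c$ as in \eqref{split} and evaluate on $(X,E_\alpha,\bE_\alpha)$, with $X\in\ft$. The first and third terms involving $b$ cancel, so \eqref{torsionT} gives
\[
g(H_\alpha,X)=Q(H_\alpha,X)+b(H_\alpha,X).
\]
Thus $g-Q=b$ on $\ft$. One side is symmetric and the other is skew-symmetric, so $g=Q$ on $\ft$. The form $Q$ is positive definite because every vector is conjugate into $\ft$. It is Hermitian because it vanishes on $\ft^{1,0}\times\ft^{1,0}$ and hence, by $\Ad(T)$-invariance, on $\fg^{1,0}\times\fg^{1,0}$.

Scale the root vectors as in the statement, and let $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ lie in $P$. The number $N=Q([E_\alpha,E_\beta],\bE_\gamma)$ is non-zero and is unchanged by cyclic permutations of the three vectors, so
\[
[E_\alpha,E_\beta]=NE_\gamma,\qquad [E_\beta,\bE_\gamma]=N\bE_\alpha,\qquad [\bE_\gamma,E_\alpha]=N\bE_\beta .
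\]
Evaluating \eqref{torsion} and \eqref{split} on $(E_\alpha,E_\beta,\bE_\gamma)$ and dividing by $N$, we get
\[
-\lambda_\gamma+\lambda_\alpha+\lambda_\beta
=1+b(E_\gamma,\bE_\gamma)+b(\bE_\alpha,E_\alpha)+b(\bE_\beta,E_\beta).
\]
The last three terms are imaginary, since $b$ is real and skew-symmetric. The real part of the equation reads
\[
\lambda_{\alpha+\beta}-1=(\lambda_\alpha-1)+(\lambda_\beta-1).
\]
Define $W$ by imposing \eqref{W} on the simple roots. Then \eqref{W} holds on all of $P$, by induction on the height.
\end{proof}

This already describes all $T$-invariant solutions (compare \cite[Corollary~3.4]{FG}). We write $F_Q$ for the fundamental form of $Q$.

\begin{Corollary}\label{class}
A left-invariant and right $T$-invariant Hermitian metric on $(G,I)$ is SKT if and only if $F=F_Q+Q(W,[\cdot,\cdot])$ for some bi-invariant Hermitian metric $Q$ and some $W\in\ft$.
\end{Corollary}

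\begin{proof}
With $Q$ and $W$ as in Proposition~\ref{skt}, both $F-F_Q$ and $Q(W,[\cdot,\cdot])$ vanish on $\ft\times\ft$ and take the value $\ii(\lambda_\alpha-1)$ on $(E_\alpha,\bE_\alpha)$. Being $\Ad(T)$-invariant, they are equal. Conversely, $Q(W,[\cdot,\cdot])$ is exact, so a metric of this form has the same $3$-form $c$ as $Q$, and Remark~\ref{flat} applies.
\end{proof}

\section{Left-invariant CYT metrics}

Let $g$ be a left-invariant Hermitian metric. By \eqref{bismut} and the usual formula for $\nabla^{\rm LC}$,
\begin{equation}\label{koszul}
2g(\nabla_XY,Z)=g([X,Y],Z)-g([Y,Z],X)+g([Z,X],Y)-c(X,Y,Z)
\end{equation}
on $\fg$. Let $\tau(X)$ be the trace of $\nabla_X$ on $\fg^{1,0}$. The curvature $[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ has trace $-\tau([X,Y])$. As $[\fg,\fg]=\fg$, the metric is CYT exactly when $\tau=0$. This gives the criterion of \cite[Theorem~4.2]{FG} directly.

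\begin{Proposition}\label{cyt}
A left-invariant and right $T$-invariant Hermitian metric $g$ on $(G,I)$ is CYT if and only if
\begin{equation}\label{cyteq}
\sum_{\alpha\in P}\Big(\alpha(X)-\frac{g(H_\alpha,X)}{\lambda_\alpha}\Big)=0
\qquad\text{for all }X\in\ft .
\end{equation}
\end{Proposition}

\begin{proof}
Let $X\in\ft$. The right-hand side of \eqref{koszul} vanishes for $Y,Z\in\ft^{\rm c}$, and by \eqref{torsionT}
\[
g(\nabla_XE_\alpha,\bE_\alpha)=\alpha(X)\lambda_\alpha-g(H_\alpha,X).
\]
The summands $\ft^{1,0}$ and $\fg_\alpha$ of $\fg^{1,0}$ are mutually orthogonal for the Hermitian product, so the sum in \eqref{cyteq} is $\tau(X)$. On the root spaces, $\tau$ vanishes by $\Ad(T)$-invariance.
\end{proof}

\section{Invariant metrics which are both CYT and SKT}

\begin{Theorem}[Fino--Grantcharov]\label{main}
Let $G$ be a compact connected semi-simple Lie group with a Samelson complex structure $I$ attached to a maximal torus $T$. Let $g$ be a left-invariant and right $T$-invariant Hermitian metric on $(G,I)$. If $g$ is SKT and CYT, then it is bi-invariant and its Bismut connection is flat.
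\end{Theorem}

\begin{proof}
Take $Q$, the $E_\alpha$ and $W$ as in Proposition~\ref{skt}. For $X\in\ft$,
\begin{equation}\label{dual}
g(H_\alpha,X)=Q(H_\alpha,X)=Q([X,E_\alpha],\bE_\alpha)=\alpha(X).
\end{equation}
Hence \eqref{cyteq} with $X=W$ becomes
\[
0=\sum_{\alpha\in P}\alpha(W)\Big(1-\frac1{\lambda_\alpha}\Big)
=\ii\sum_{\alpha\in P}\frac{(\lambda_\alpha-1)^2}{\lambda_\alpha},
\]
and every $\lambda_\alpha$ equals $1$. The $\Ad(T)$-invariant forms $g$ and $Q$ now agree on $\ft$ and on all pairs $(E_\alpha,\bE_\alpha)$, so $g=Q$. By Remark~\ref{flat}, $\nabla$ is flat.
\end{proof}

The rest of the paper is a supplement, in which we remove the $T$-invariance. For this we quote one result, \cite[Proposition~2.6]{GJS}: \emph{if a Hermitian metric on a compact complex manifold is SKT and CYT, and $\theta=-\delta F\circ I$ is its Lee form, then the vector field $\theta^\sharp-\operatorname{grad}f$ is holomorphic for some smooth real function $f$.} The convergence of the pluriclosed flow is not needed.

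\begin{Theorem}[Barbaro \cite{Barbaro}]
Every left-invariant Hermitian metric $g$ on $(G,I)$ which is SKT and CYT is bi-invariant.
\end{Theorem}

\begin{proof}
Take $Q$, the $E_\alpha$ and $W$ as in Proposition~\ref{skt}. For $h=g$ or $h=Q$, choose an $h$-unitary basis $(e_j)$ of $\fg^{1,0}$ and set
\[
Z_h=\sum_j[e_j,\overline e_j],\qquad
\tr_h\omega=-\ii\sum_j\omega(e_j,\overline e_j).
\]
Then $Z_Q=\sum_{\alpha\in P}H_\alpha$, and $\tr_h\dd\xi=\ii\xi(Z_h)$ for every left-invariant $1$-form $\xi$. Note also that a non-zero weight $\mu$ of $T$ satisfies $\mu(\overline A)=-\overline{\mu(A)}$, so that $\mu(A)\mu(\overline A)\neq0$ for some $A\in\ft^{1,0}$.

We first show that $Z_g=Z_Q$. Averaging $\theta^\sharp-\operatorname{grad}f$ over left translations shows that the left-invariant field $\theta^\sharp$ is holomorphic. Thus $[A,\theta^\sharp]\in\fg^{1,0}$ for all $A\in\ft^{1,0}$, and $\theta^\sharp$ has no component in $\fg_{-\alpha}$ for $\alpha\in P$. Being real, it lies in $\ft$. Integration over $G$ gives $\langle\delta F,\xi\rangle=\langle F,\dd\xi\rangle$ for left-invariant $\xi$, so $Z_g$ is a multiple of $I\theta^\sharp$ and lies in $\ft^{\rm c}$. For $X\in\ft$, formulas \eqref{torsion} and \eqref{koszul} give
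\[
2g(\nabla_Xe_j,\overline e_j)=g([X-\ii IX,e_j],\overline e_j)
-g([X+\ii IX,\overline e_j],e_j)-2g([e_j,\overline e_j],X).
\]
Summing over a $g$-unitary basis and using \eqref{dual}, we find
\[
0=\tau(X)=\sum_{\alpha\in P}\alpha(X)-g(Z_g,X)=g(Z_Q-Z_g,X).
\]
Hence $Z_g=Z_Q$. The functional $\ell=\tr_Q-\tr_g$ therefore vanishes on all the forms $\dd\xi$. As it only depends on the $(1,1)$-part, it vanishes on the forms $\partial\xi$ and $\overline\partial\xi$ too.

Next, split the $\partial\overline\partial$-closed form $\omega=F-F_Q$ into its weight components $\omega_\mu$ under $T$. Since $T$ preserves $I$, these are $\partial\overline\partial$-closed $(1,1)$-forms. As in Corollary~\ref{class}, $\omega_0=Q(W,[\cdot,\cdot])$, which is exact. For $\mu\neq0$, choose $A$ as above. Since $\mathcal L_A$ preserves types, Cartan's formula splits into $\mathcal L_A=\partial\iota_A+\iota_A\partial$ and $\overline\partial\iota_A+\iota_A\overline\partial=0$, with conjugate identities for $\overline A$. Consequently
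\[
\mu(A)\mu(\overline A)\,\omega_\mu=\mathcal L_A\mathcal L_{\overline A}\,\omega_\mu
=\partial\big(\iota_A\mathcal L_{\overline A}\,\omega_\mu\big)
-\overline\partial\big(\iota_A\iota_{\overline A}\,\partial\omega_\mu\big).
\]
So $\ell(\omega_\mu)=0$ for every $\mu$. If $a_1,\dots,a_n>0$ are the eigenvalues of $g$ with respect to $Q$ on $\fg^{1,0}$, then
\[
0=\ell(F-F_Q)=\sum_j(a_j-1)-\sum_j\Big(1-\frac1{a_j}\Big)=\sum_j\frac{(a_j-1)^2}{a_j},
\]
and $g=Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barbaro}
Barbaro G., Bismut Hermitian Einstein metrics and the stability of the pluriclosed flow, arXiv:2307.10207.

\bibitem{BP}
Barbaro G., Pediconi F., Global stability of the pluriclosed flow on compact Bismut flat manifolds, arXiv:2612.39715.

\bibitem{Bismut}
Bismut J.-M., A local index theorem for non K\"ahler manifolds, \textit{Math. Ann.} \textbf{284} (1989), 681--699.

\bibitem{CYCN}
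Chen Z., Yu J., Chen H., Ni J., Generalized scalar curvature and Ricci flow on compact Lie groups, arXiv:2610.03795.

\bibitem{CE}
Chevalley C., Eilenberg S., Cohomology theory of Lie groups and Lie algebras, \textit{Trans. Amer. Math. Soc.} \textbf{63} (1948), 85--124.

\bibitem{FG}
Fino A., Grantcharov G., CYT and SKT metrics on compact semi-simple Lie groups, \textit{SIGMA} \textbf{19} (2023), 028, 15~pages, arXiv:2212.07915.

\bibitem{FLS}
Fusi E., Lafuente R.A., Stanfield J., Homogeneous generalized Ricci flows~II, arXiv:2608.25619.

\bibitem{GJS}
Garcia-Fernandez M., Jordan J., Streets J., Non-K\"ahler Calabi--Yau geometry and pluriclosed flow, \textit{J.~Math. Pures Appl.} \textbf{177} (2023), 329--367, arXiv:2106.13716.

\bibitem{Knapp}
Knapp A.W., Lie groups beyond an introduction, 2nd ed., \textit{Progr. Math.}, Vol.~140, Birkh\"auser, Boston, 2002.

\bibitem{Koszul}
Koszul J.-L., Homologie et cohomologie des alg\`ebres de Lie, \textit{Bull. Soc. Math. France} \textbf{78} (1950), 65--127.

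\bibitem{Kwong}
Kwong J., Balanced and pluriclosed metrics on real semisimple Lie groups, arXiv:2604.25239.

\bibitem{Lauret}
Lauret J., Compact homogeneous complex manifolds, arXiv:2608.30747.

\bibitem{LM}
Lauret J., Montedoro F., Pluriclosed metrics on compact semisimple Lie groups, arXiv:2506.21725.

\bibitem{Samelson}
Samelson H., A class of complex-analytic manifolds, \textit{Portugal. Math.} \textbf{12} (1953), 129--132.

\end{thebibliography}

\end{document}
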